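\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\tfrac12}
\newcommand{\hhh}{\tfrac32}
\newcommand{\dt}{\boldsymbol\cdot}

\title{Dehn surgery on arbitrary chain links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exceptional Dehn surgeries on every chain link, with any number of components and any amount of twisting. Up to blow-ups and blow-downs, each is elementary, or appears in Martelli's classification for the minimally twisted seven-chain link, or belongs to one new family on the minimally twisted eight-chain link.
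\end{abstract}

\maketitle

\section*{Introduction}
A compact orientable three-manifold is \emph{hyperbolic} when its interior carries a complete hyperbolic metric of finite volume. We call a Dehn filling of a link exterior \emph{exceptional} when the result is not hyperbolic. Some boundary tori may be left unfilled.

The purpose of this paper is to classify the exceptional fillings of all chain links at once. The answer is Theorem \ref{main:teo}. It shows that the lists already known for short chains need only one essential addition, which occurs with eight components.

\subsection*{The links}
A \emph{chain link} is a circular necklace of $n$ rings in $S^3$, closed up with an arbitrary number of half twists. Neumann and Reid \cite{NR} determined which chain links are hyperbolic, and their volumes were estimated in \cite{KPR}. For $n\geq 5$ we write $M_n$ for the exterior of the minimally twisted one. The closed fillings of $M_{2k}$ are known as \emph{Takahashi manifolds}; they include the Fibonacci and Sieradski manifolds \cite{RS}.

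\subsection*{The exceptional Dehn fillings}
Martelli and Petronio \cite{MP} classified the exceptional fillings of the magic manifold, which is the exterior of a chain with three rings. With Roukema \cite{MPR} they treated $M_5$, and Martelli \cite{Ma} then treated $M_6$ and $M_7$. The last classification is computer-assisted and comprises 255,209 isolated exceptional fillings. For longer chains, the 6-theorem \cite{Ag, La} applies when all the slopes are long, and some fillings with cyclic symmetry have been studied, see for instance \cite{Ve}. We know of no complete classification for a chain with eight or more rings.

Here we treat $M_n$ for every $n$, together with all the more twisted chains. The proofs use no computer. They are also independent of \cite{Ma}, which enters only as the list to which one case of the theorem refers.

\section{Main results}

\subsection{Strings}
Let $D^2\subset\C$ be a round disc and put $\rho(z,t)=(\sqrt{-1}\,z,t+1)$. Take in $D^2\times\R$ a straight infinite chain of rings $L_i\subset D^2\times(i-1,i+1)$ with $L_{i+1}=\rho(L_i)$, each lying in a plane through the axis and symmetric about the axis.

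Given integers $u,v$ with $n=u+v\geq1$, divide $D^2\times\R$ by
$$g(z,t)=\big((\sqrt{-1})^{v-u}z,\ t+n\big).$$
On the boundary of the resulting solid torus, let $s$ be the helix that makes $v-u$ counterclockwise quarter turns while rising by $n$. Filling along $s$ gives $S^3$ with a chain link $C(u,v)$ in it. Passing to $(u\mp1,v\pm1)$ adds a half twist, so every chain link arises in this way. The minimally twisted ones have $|u-v|\leq1$.

A filling of the exterior of $C(u,v)$ is recorded by a \emph{string}
$$(r_1,\ldots,r_n)_{u,v},\qquad r_i\in\Q\cup\{\infty,\dt\},$$
of \emph{length} $n$ and \emph{type} $(u,v)$. A dot marks an unfilled torus and counts as a non-integer. Slopes are read in the meridian/longitude basis of $L_i\subset D^2\times\R$, which is the usual one if $n\geq2$. The entries are extended periodically.

\subsection{The moves}
The filled manifold is unchanged if we rotate or reverse the string, or \emph{mirror} it by negating its entries and exchanging $u$ and $v$. For $n\geq2$ we also have the \emph{blow-downs}
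\begin{align}
(\ldots,a,1,b,\ldots)_{u,v}&=(\ldots,a-1,b-1,\ldots)_{u,v-1},\label{plus:eqn}\\
(\ldots,a,-1,b,\ldots)_{u,v}&=(\ldots,a+1,b+1,\ldots)_{u-1,v},\label{minus:eqn}
\end{align}
whose inverses are the \emph{blow-ups}. Adding an integer does not affect $\infty$ or a dot. If $n=2$, then $a$ and $b$ are the same entry, which is modified twice. The formulas are checked in Section \ref{moves:subsection}. They fix the orientation of $S^3$, and with it we have $M_7=C(4,3)$ as in \cite{Ma}, and $M_8=C(4,4)$.

Strings related by these moves are \emph{equivalent}. A useful composite is the \emph{flip}
\begin{equation}\label{flip:eqn}
(\ldots,a,-2,b,\ldots)_{u,v}=(\ldots,a+1,2,b+1,\ldots)_{u-1,v+1},
\end{equation}
obtained by inserting a $1$ after $a$ and blowing down the resulting $-1$.

\subsection{The classification}
A string is \emph{elementary} if one of the following holds:
\begin{itemize}
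\item[(E1)] it contains $\infty$;
\item[(E2)] $n\geq3$ and it contains a $0$ whose two neighbours are not integers;
\item[(E3)] $n=2$ and it contains $0$, or $n=1$ and $r_1\in\{0,\pm1,\pm2\}$.
\end{itemize}
For arbitrary entries $x,y$ we set
$$K(x,y)=\big(\h,2,\h,x,-\h,-2,-\h,y\big)_{4,4}.$$

\begin{teo}\label{main:teo}
A filling of a chain link is exceptional if and only if its string is equivalent to
\begin{enumerate}
\item an elementary string, or
\item an exceptional filling of $M_7$, or
\item some $K(x,y)$.
\end{enumerate}
\end{teo}

The fillings in (2) are the ones classified in \cite{Ma}. The proof is effective: for any string, it prescribes finitely many moves that end in an elementary string, a filling of $M_7$, some $K(x,y)$, or a string that is hyperbolic by Proposition \ref{key:prop}.

\subsection{Long chains and the manifold $M_8$}
A string is \emph{reduced} if it has no entry in $\{\infty,0,\pm1\}$ and its periodic extension contains neither of the \emph{forbidden patterns}
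$$2,3,\ldots,3,2\qquad\text{and}\qquad -2,-3,\ldots,-3,-2,$$
where the number of middle entries may be zero. A string that is not reduced can be shortened or made elementary (Lemma \ref{reduce:lemma}).

\begin{teo}\label{long:teo}
Every reduced string of length at least $9$ is hyperbolic. A reduced string of length $8$ is exceptional if and only if flips, their inverses and a rotation turn it into some $K(x,y)$. Up to rotation, reversal and mirroring, the reduced exceptional fillings of $M_8$ are precisely the reduced strings in Table \ref{M8:table}.
\end{teo}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l}
\hline
$(\h,\ 2,\ \h,\ x,\ -\h,\ -2,\ -\h,\ y)$\\
$(\h,\ 2,\ -\h,\ -2,\ -\h,\ 2,\ \h,\ y)$\\
$(\h,\ 2,\ \hhh,\ 2,\ -\h,\ -2,\ -\hhh,\ -2)$\\
\hline
\end{tabular}
\medskip
\caption{Exceptional fillings of $M_8$. The entries $x$ and $y$ are arbitrary.}
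\label{M8:table}
\end{table}

\begin{cor}\label{simple:cor}
A filling of $C(u,v)$ is hyperbolic if
\begin{enumerate}
\item $n\geq8$ and no slope lies in $\{\infty,0,\pm1,\pm2\}$, or
\item $\max(u,v)\geq5$ and no slope lies in $\{\infty,0,\pm1,\pm2,\pm3\}$.
\end{enumerate}
\end{cor}

The bounds $8$ and $5$ are optimal, because $M_7(-\h,\ldots,-\h)$ is a graph manifold \cite{Ma}.

\begin{rem}
Put $y=1$ in the first two rows of Table \ref{M8:table} and blow down. Up to symmetry we get the fillings $(\h,2,-\h,-\hhh,-2,-\h,x)$ and $(-2,-\h,2,-\h,-\h,2,-\h)$ of $M_7$. Both were found by computer in \cite{Ma}.
\end{rem}

\subsection{The general strategy}
We fill the rings first and the slope $s$ last. Before the last filling, the manifold is a cyclic stack of $n$ blocks glued along ideal squares. If the final manifold is not hyperbolic, the stack contains a singular surface whose area is at most $4$ for each boundary curve of slope $s$. We show that each such curve needs an area of at least $u$, $(2u+v)/3$ or $n/2$, under suitable assumptions on the string. The family $K(x,y)$ comes out of the equality $n/2=4$.

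Several ingredients are borrowed. Combinatorial area, its comparison with a boundary length, and the use of singular surfaces are due to Casson and Lackenby \cite{La}; see also \cite{Ag, FP}. Blocks that are solid tori come from Futer and Gu\'eritaud \cite{FG}. The squares are the saddles of Floyd and Hatcher \cite{FH}. The relation between chain links and curves on a punctured torus was used by Baker \cite{Ba}. What we add is the family of length functions of Section \ref{length:subsection} and the analysis of equality.

\section{The exceptional fillings}

In this section we set up a model for the filled manifolds and show that the strings of Theorem \ref{main:teo} are exceptional.

\subsection{Notation}
Let $F$ be the torus $\C/\Z[\sqrt{-1}]$ minus a small open disc centred at $0$, and put $e_i=(\sqrt{-1})^i$. Let $a_i\subset F$ be the arc that leaves the hole radially in the direction $e_i$. Let $\gamma_i\subset F\times\{i\}$ be the closed curve through $(1+\sqrt{-1})/2$ with that direction. The maps $\rho$ and $g$ also act on $F\times\R$.

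\begin{lemma}
The exterior of $\bigcup\gamma_i$ in $F\times\R$ is homeomorphic to the exterior of $\bigcup L_i$ in $D^2\times\R$. The homeomorphism respects $\rho$, $g$ and the product structure of the boundary cylinder. The meridian of $L_i$ corresponds to the slope cut on $\gamma_i$ by the level surface, and the longitude of $L_i$ to the meridian of $\gamma_i$.
\end{lemma}
\begin{proof}
Perform surgery on every $\gamma_i$ along its level slope. The region between heights $i$ and $i+1$ becomes $F\times[i,i+1]$ with two $2$-handles attached along $\gamma_i$ and $\gamma_{i+1}$. This is the genus one splitting of $S^3$, minus a ball around an arc that joins the two cores. So it is a ball $D^2\times[i,i+1]$, in which the cocores form a clasp.

The construction is symmetric under the reflections of $F$ in the directions $e_i$ and $e_{i+1}$. We may therefore identify this clasp with that of $L_i$ and $L_{i+1}$ so that the reflections become those in the planes of the rings. This leaves no room for twisting along the side annulus or the end discs, and we extend the identification by $\rho$. On each ring a reflection preserves only one slope besides the meridian, which gives the last assertion.
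\end{proof}

Fix a string $\sigma$. Let $Y$ be obtained from $(F\times\R)/g$ by drilling the $\gamma_i$ and filling them as $\sigma$ prescribes. Let $T\subset\partial Y$ be the torus that comes from $\partial F$. The manifold of $\sigma$ is
$$M=Y\cup_T N,$$
where $N$ is a solid torus with meridian $s$. Indices will be integers, so local statements are to be read in the infinite cyclic cover.

Collapse each rectangle $a_i\times[i-\h,i+\h]$ vertically to an \emph{edge}, still called $a_i$. Cutting the level $F\times\{i+\h\}$ along $a_i$ and $a_{i+1}$ gives a \emph{square} $F_i$. Its vertices are truncated by $T$ along four \emph{segments}, each going up from an end of $a_i$ to an end of $a_{i+1}$. The squares cut $T$ into \emph{rhombi} and $Y$ into \emph{blocks}. The block $B_i$ lies between $F_{i-1}$ and $F_i$; it is a solid torus, or a collar of a component of $\partial M$ if $r_i$ is a dot. Going around $a_i$ we meet $B_{i-1},B_i,B_{i+1},B_i$ in this order.

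Shrink the rhombi to points. The universal cover of the torus $F_{i-1}\cup F_i\subset\partial B_i$ becomes the unit grid in $\R^2$. Its rows are alternately \emph{bottom} rows, covering $F_{i-1}$, and \emph{top} rows, covering $F_i$. The horizontal unit vector stands for $-e_i$. The vertical one stands for $e_{i-1}$ in a bottom row and for $e_{i+1}$ in a top row. The slopes $\infty$ and $0$ have displacements $(1,0)$ and $(0,2)$. We orient $S^3$ so that
\begin{equation}\label{meridian:eqn}
\text{if $r_i=p/q$, the meridian of $B_i$ has displacement $(p,2q)$.}
\end{equation}

A segment of $F_i$ is \emph{positive} if it lies at an end of the diagonal $e_{i+1}-e_i$, and \emph{negative} otherwise. This diagonal has direction $(1,1)$ in both adjacent blocks. Going up a positive segment is a clockwise quarter turn, and going up a negative one is a counterclockwise quarter turn. Thus $s$ is homotopic to $n$ negative steps followed by $u$ clockwise half turns.

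Opposite segments of a rhombus have the same sign. So for any reals $\alpha,\beta$, giving weight $\alpha$ to the positive upward segments and $\beta$ to the negative ones defines a cocycle $\omega$ on $T$, and
\begin{equation}\label{cocycle:eqn}
\omega(s)=n\beta+u(\alpha-\beta)=\alpha u+\beta v.
\end{equation}

\subsection{Shortening a string}\label{moves:subsection}
If $r_i$ is an integer, the surgery on $\gamma_i$ amounts to a power of a Dehn twist. The region between the levels $i\pm\h$ is then a product, in which $e_{i-1}+e_{i+1}=r_ie_i$ by \eqref{meridian:eqn}.

If $r_i=1$, the arcs $a_{i-1}$ and $a_{i+1}$ cut a fibre of this product into a square, and we can discard $a_i$. For $r_{i-1}=p/q$ the meridian of $B_{i-1}$ is
$$q(e_{i-2}+e_i)-pe_{i-1}=q(e_{i-2}+e_{i+1})-(p-q)e_{i-1},$$
so $r_{i-1}$ drops by one, and likewise $r_{i+1}$. Two negative steps of $s$ merge into one, while $u$ is unchanged. This proves \eqref{plus:eqn}, and \eqref{minus:eqn} is its mirror image. Inserting a $1$ and then flipping or blowing down, we also obtain
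\begin{align}
(\ldots,a,-3,b,\ldots)_{u,v}&=(\ldots,a+1,2,2,b+1,\ldots)_{u-1,v+2}&&(n\geq2),\label{three:eqn}\\
(-3)_{u,v}&=(3)_{u-1,v+1}&&(n=1),\label{threeone:eqn}\\
(\ldots,a,0,b,\ldots)_{u,v}&=(\ldots,a+1,0,b-1,\ldots)_{u,v}&&(n\geq3).\label{zero:eqn}
\end{align}

\begin{lemma}\label{reduce:lemma}
Let $\sigma$ be a string of type $(u,v)$.
\begin{enumerate}
\item If $\sigma$ contains $0$ or $\pm1$ and is not elementary, it is equivalent to a string of type $(u-1,v)$ or $(u,v-1)$.
\item If $\sigma$ is not reduced, it is equivalent to an elementary string or to a shorter one.
\item If $\sigma$ is reduced, finitely many flips \eqref{flip:eqn} turn it into a reduced string with no entry $-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An entry $\pm1$ can be blown down. An entry $0$ has an integer neighbour, which \eqref{zero:eqn} changes into $1$.

(2) By (1) and mirroring, we may assume that $n\geq2$ and that $\sigma$ contains $2,3,\ldots,3,2$. Flip the first $2$ into $-2$, which lowers its neighbours. This creates an entry $0$ or $1$, or a forbidden pattern with fewer $3$'s. We conclude by induction.

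(3) Each flip decreases the number of negative integer entries, so it suffices to see that a flip keeps the string reduced. The neighbours $a,b$ of the entry $-2$ are not in $\{-2,-1,0,1\}$. If $n=2$ we also have $a\neq-3$, and $(a+2,2)$ is reduced.

Let $n\geq3$. Then $a+1,b+1\notin\{-1,0,1,2\}$. In a new negative forbidden pattern, the modified entries are at the ends and were equal to $-3$; so the old $-2$ prolongs it to a forbidden pattern of $\sigma$. A new positive pattern has the new $2$ at one or both ends, and deleting these ends leaves a forbidden pattern of $\sigma$.
\end{proof}

\subsection{Zero and infinity}
We include connected sums among graph manifolds, so that this class is closed under Dehn filling.

\begin{prop}\label{elementary:prop}
Elementary strings are exceptional.
\end{prop}
\begin{proof}
(E1) Blow up until $n\geq3$. Erasing a ring leaves a connected sum of Hopf links, so $M$ is a graph manifold.

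(E2) If $r_i=0$, the surgery on $\gamma_i$ is trivial, and the parallel curves $\gamma_{i\pm1}$ lie in a solid torus that avoids the remaining ones. After surgery it becomes a Seifert manifold $W$ over a disc with two cone points or holes. Write $M=W\cup W'$. The common torus is incompressible and not boundary-parallel in $W$.

If $M$ were hyperbolic, then either $W'$ would be a collar and $M=W$, or $W'=(D^2\times S^1)\# Z$ for some $Z$. Now $W'$ is the manifold of a string in which the three entries are replaced by a dot. Filling that dot with $\infty$ shows, by (E1), that $Z$ is a graph manifold. In both cases $M$ is a graph manifold, a contradiction.

(E3) For $n=1$, the manifold $Y$ is a punctured torus bundle whose monodromy has trace $\pm r_1$, so it is periodic or reducible. For $n=2$, it is obtained from a bundle with monodromy $\pm1$ by surgery on one curve $\gamma$ of the fibre. The sub-bundle given by an annulus around $\gamma$ is fibred by curves parallel to $\gamma$, and its complement is Seifert too. In both cases $M$ is a graph manifold.
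\end{proof}

\subsection{The new family}

\begin{prop}\label{K:prop}
Every $K(x,y)$ is exceptional.
\end{prop}
\begin{proof}
After a flip the string is $(\h,2,\h,x,\h,2,\h,y)_{3,5}$. The meridian of each odd block has displacement $(1,4)$. It is realised by an embedded curve made of three vertical arcs and one diagonal $(1,1)$. Place the diagonal in the top square for $B_1,B_5$ and in the bottom square for $B_3,B_7$, and take the four meridian discs.

Undo the collapse of the rectangles. The discs meet each level $i+\h$ in two disjoint arcs. For $i=4,8$, the arcs at the levels $i\pm\h$ are all parallel to $a_i$, and we join them by two vertical bands that miss $\gamma_i$. For $i=2,6$, the region between these levels is a product in which $e_i-e_{i-1}=e_{i+1}-e_i$, so again two bands join the arcs.

Four discs and eight bands form a connected embedded surface with $\chi=-4$. Its boundary climbs monotonically through $32$ levels, and each of the $8$ ends of the diagonals contributes a counterclockwise quarter turn; this count is explained before \eqref{turn:eqn} below. So the boundary consists of four copies of $s$. Capping them off gives a torus or Klein bottle in $M$ that meets the core of $B_1$ once. A hyperbolic manifold contains no such surface.
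\end{proof}

\begin{rem}
Case (3) cannot be removed from Theorem \ref{main:teo}. The moves preserve the number of non-integer entries. They also preserve the intersection number of the curves $\gamma_i$ of two successive such entries, computed in the product between them. For $x,y\in\Q\setminus\Z$, these numbers in $K(x,y)$ are $2,1,1,2,1,1$. So every equivalent string has length at least $8$ and is not elementary.
\end{rem}

\section{Proofs}

Everything will follow from the next statement.

\begin{prop}\label{key:prop}
Let $\sigma$ be a string with no entry in $\{\infty,0,\pm1,-2\}$.
\begin{enumerate}
\item If $u\geq5$, no entry is $-3$, and not all entries are $2$, then $M$ is hyperbolic.
\item If $\sigma$ is reduced and $2u+v\geq12$, then $M$ is hyperbolic.
\item If $\sigma$ is reduced and $n\geq8$, then $M$ is hyperbolic unless $\sigma$ is a rotation of one of
\begin{equation}\label{list:eqn}
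\begin{gathered}
(\h,2,\h,x,\h,2,\h,y)_{3,5},\qquad(\h,x,\h,2,\hhh,2,\hhh,2)_{2,6},\\
(\hhh,2,\hhh,2,\hhh,2,\hhh,2)_{1,7}.
\end{gathered}
\end{equation}
\end{enumerate}
\end{prop}

We prove it in Sections \ref{normal:subsection}--\ref{eight:subsection}. In the three cases we set respectively
$$\alpha=1,\qquad\alpha=\tfrac23,\qquad\alpha=\h,$$
and we put $\beta=1-\alpha$. By \eqref{cocycle:eqn} we have $\omega(s)\geq4$, with strict inequality when $\alpha=1$. In every case some entry differs from $2$.

\subsection{Singular surfaces}\label{normal:subsection}
Consider a map $f\colon(P,\partial P)\to(Y,T)$ from a compact connected orientable surface. A boundary curve is \emph{meridional} if it is null-homotopic in $N$, and \emph{free} otherwise. Capping the meridional curves with discs in $N$ gives a map $\hat f\colon\hat P\to M$, unique up to homotopy. We call $f$ \emph{bad} if $\hat P$ is
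\begin{itemize}
\item[(a)] a sphere that is non-trivial in $\pi_2(M)$, or
\item[(b)] a disc, or
\item[(c)] an annulus whose spanning arc is not homotopic into $N$ relative to its ends, or
\item[(d)] a $\pi_1$-injective torus that is not homotopic into $\partial M$.
\end{itemize}

Suppose that there is no bad map. By transversality to the core of $N$, we have $\pi_2(M)=0$, the core has infinite order, and every $\pi_1$-injective torus is homotopic into $\partial M$. By geometrisation (see \cite[Chapter 1]{AFW}), $M$ is then hyperbolic, or a solid torus, or an $I$-bundle over the torus or the Klein bottle. The last cases need dots in $\sigma$. Replacing the dots by $\frac13$ preserves our hypotheses and creates no new member of \eqref{list:eqn}. The closed case then gives a hyperbolic filling of $M$, which rules these cases out.

So it suffices to show that a bad map can exist only for the strings \eqref{list:eqn}. The next lemma is a variation on \cite[Lemma 2.4]{La}.

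\begin{lemma}\label{surgery:lemma}
Let $f$ be bad. Compress $P$ along a simple closed curve that is null-homotopic in $Y$, or cut it along a properly embedded arc that is mapped into $T$. Then some resulting component is bad.
\end{lemma}
\begin{proof}
We may assume that no component caps off to a disc. A compression then splits a sphere off $\hat P$. In case (a) one of the two spheres is non-trivial, and in the other cases the remaining component is bad.

An arc between different boundary curves cannot join the two free curves of (c). So it merges a meridional curve with another curve, and the result is still bad.

Suppose that the arc has both ends on one curve and separates. If one component is planar and contains none of the old free curves, its new curve is meridional by our assumption. It caps off to a sphere, and we conclude as before. Otherwise we are in case (c) and get two annuli. Their spanning arcs, joined by a path in $N$, form a spanning arc of $\hat P$, so one of them is bad.

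A non-separating arc with both ends on one curve occurs only in case (d), and gives an annulus. If this annulus were not bad, the image of $\pi_1(\hat P)$ would be conjugate into that of the cyclic group $\pi_1(N)$.
\end{proof}

Let $f$ be bad and transverse to the edges and squares. A \emph{crossing} is a point of $P$ mapped to an edge. A \emph{side} is an arc of the preimage of a square, and a \emph{corner} is an arc of $\partial P$ in a rhombus. Choose $f$ to minimise, in lexicographic order: $-\chi(P)$, the number of crossings, the number of corners, and the number of circles in the preimage of the squares. Then:
\begin{itemize}
\item No boundary curve is null-homotopic in $T$, since we could cap it off.
\item The preimage of a square contains no circle and no side with both ends on one segment. Otherwise Lemma \ref{surgery:lemma} would remove it without increasing any of the four quantities.
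\item No side joins an edge of its square to itself or to an adjacent segment, since a homotopy would remove two crossings or one.
\item No corner joins a segment of its rhombus to itself, since a homotopy would decrease the number of corners.
\end{itemize}

The sides cut $P$ into \emph{pieces}, each mapped to a block. No bad map has image in a single block, so every piece has a side. If a piece $D$ has $e$ crossings and $c$ corners along its boundary, it has $e+c$ sides. Its \emph{area} is
$$A(D)=e+2c-4\chi(D).$$
If $P$ has $E$ crossings and $C$ corners in all, it has $2E+C/2$ sides, and $\chi(P)=\sum\chi(D)-E-C/2$. Hence
\begin{equation}\label{GB:eqn}
\sum_D A(D)=-4\chi(P).
\end{equation}

We draw the boundary of a piece as a polygonal path in the grid of its block. Corners lie at lattice points and crossings at midpoints of edges. There are five kinds of sides:
\begin{itemize}
\item \emph{horizontal} and \emph{vertical} sides, joining adjacent vertices of a square;
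\item \emph{diagonals};
\item \emph{rays}, joining a vertex to a far edge: \emph{flat} if that edge is vertical, \emph{steep} if it is horizontal;
\item \emph{cuts}, joining adjacent edges;
\item \emph{bars}, joining opposite edges.
\end{itemize}
Diagonals, rays and cuts have a sign, that of their slope in the grid. Each side also belongs to a piece in the adjacent block. Seen from there, it has the same sign, while horizontal and vertical are exchanged, and so are flat and steep.

\subsection{Length}\label{length:subsection}
Call $F_i$ \emph{raised} if the sequence $r_{i+1},r_{i+2},\ldots$ begins with $3,\ldots,3,2$, and \emph{lowered} if $r_i,r_{i-1},\ldots$ does. There may be no $3$'s. Set
$$y_i=\begin{cases}\h&\text{if $F_i$ is raised,}\\ \alpha-\h&\text{if $F_i$ is lowered,}\\ \alpha/2&\text{otherwise.}\end{cases}$$
This is consistent: for $\alpha=1$ the three values agree, and in a reduced string no square is both raised and lowered.

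Parametrise each positive segment upwards by $[0,\alpha]$ and each negative one by $[0,\beta]$. To every end on $T$ of a side in $F_i$ we assign a point of its segment:
\begin{itemize}
\item the lower end for a side parallel to $a_i$, and for a negative ray that ends on $a_{i+1}$;
\item the upper end for a side parallel to $a_{i+1}$, and for a negative ray that ends on $a_i$;
\item the midpoint for a negative diagonal;
\item the point $y_i$ for a positive diagonal or ray.
\end{itemize}
On each rhombus, $\omega$ has a primitive that ranges from $0$ to $1$. Its value at the assigned point is the \emph{mark} of the side. The marks are listed in Table \ref{marks:table}. At a lattice point, the horizontal half-edge next to the positive bottom segment has mark $\alpha$, and the other has mark $\beta$.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
Side & Bottom row & Top row\\
\hline
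vertical side, negative steep ray & $0$ & $1$\\
horizontal side & $\alpha$ or $\beta$ & $\alpha$ or $\beta$\\
positive diagonal or ray & $y_{i-1}$ & $\beta+y_i$\\
negative diagonal & $\beta/2$ & $\alpha+\beta/2$\\
negative flat ray & $\beta$ & $\alpha$\\
\hline
\end{tabular}
\medskip
\caption{The marks in the block $B_i$.}
\label{marks:table}
\end{table}

The $y_i$ were chosen so that:
\begin{equation}\label{choice:eqn}
\begin{aligned}
&\text{if $r_i=2$, all positive diagonals and rays of $B_i$ have mark $\h$;}\\
&\text{if $r_i=3$, then $y_{i-1}=y_i$.}
\end{aligned}
\end{equation}

The \emph{length} of a corner is the absolute difference of the marks of its two sides, so it is at most $1$. The length $\ell(D)$ of a piece is the sum of the lengths of its corners. Along a boundary curve of $P$, the signed differences add up to the value of $\omega$. So each meridional curve has total length at least $\omega(s)$.

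\begin{lemma}\label{length:lemma}
Every piece satisfies $\ell(D)\leq A(D)$. If equality holds, then $D$ is a disc of Table \ref{small:table}, or a disc with four sides whose corners all have length $1$.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{cllcc}
\hline
$r_i$ & Sides & Name & $A$ & $\ell$\\
\hline
any & two, parallel to one edge & edge bigon & $0$ & $0$\\
any & diagonal, horizontal, vertical & & $2$ & $1$\\
\hline
$2$ & two diagonals & diagonal bigon & $0$ & $0$\\
$2$ & flat ray, cut, steep ray & thin triangle & $0$ & $0$\\
$2$ & two flat rays, vertical & flat triangle & $1$ & $1$\\
$2$ & two steep rays, horizontal & & $1$ & $2\alpha-1$\\
$2$ & diagonal, horizontal, vertical & & $2$ & $1$\\
$3$ & two flat rays, diagonal & flat triangle & $1$ & $2\beta$\\
$3$ & two diagonals, horizontal & & $2$ & $\leq3/2$\\
$-3$ & two flat rays, diagonal & flat triangle & $1$ & $3\alpha-1$\\
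$-3$ & two diagonals, horizontal & & $2$ & $4\alpha-1$\\
\hline
\end{tabular}
\medskip
\caption{The discs with at most three sides. The first two have displacement zero. The others are meridian discs, whose diagonals, rays and cuts have the sign of $r_i$.}
\label{small:table}
\end{table}

\begin{proof}
If $D$ is not a disc, then $A\geq e+2c>c\geq\ell$. If $D$ is a disc with $k\geq4$ sides, then $A=c+k-4\geq c\geq\ell$.

Let $D$ be a disc with at most three sides. Its displacement is zero or a multiple of $(p,2q)$, where $|p|+2q\geq4$. If it had no corners, its boundary would be a path of length at most three in the dual grid without backtracking, which is impossible. A side moves by at most $1$ in each coordinate. So up to sign the displacement is $0$ or $(r_i,2)$, with $r_i\in\{2,\pm3\}$.

Between two successive corners the path consists of one of the following, where we give the displacement up to the symmetries of the grid:
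\begin{itemize}
\item one side: $(1,0)$ or $(1,1)$;
\item two rays: $(2,0)$ or $(2,1)$;
\item ray, cut, ray: $(1,1)$, $(2,1)$ or $(2,2)$;
\item ray, bar, ray: $(3,0)$ or $(3,1)$.
\end{itemize}
The combinations with at most three sides and the required displacement are those of Table \ref{small:table}. A diagonal followed by its reverse is excluded, because a corner joins different segments.

The lengths are read from Table \ref{marks:table} and \eqref{choice:eqn}. In the second row, the right angle contributes the weight of one segment, and the other two corners together contribute the weight of a segment of the opposite sign. In the last seven rows the corners contribute, in order,
\begin{gather*}
\h+\h,\qquad 2(\alpha-\h),\qquad \h+(\alpha-\h)+\beta,\qquad\beta+\beta,\\
\beta+|y_i-\beta|+|\beta+y_i-\alpha|,\qquad 2(\alpha-\tfrac\beta2),\qquad\alpha+2(\alpha-\tfrac\beta2).
\end{gather*}
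The slope $-3$ occurs only when $\alpha\leq\frac23$, so $\ell\leq A$ in every row.
\end{proof}

A disc with four sides and no corner is of one of two kinds. It may be a \emph{vertex link}, made of four cuts with alternating signs around a lattice point. Otherwise it is a meridian disc in a block of slope $2$. In that case it has four positive cuts, or two positive cuts alternating with two bars.

Let $m$ be the number of meridional curves of $P$. Since $\chi(\hat P)\geq0$, Lemma \ref{length:lemma} and \eqref{GB:eqn} give
\begin{equation}\label{chain:eqn}
m\,\omega(s)\leq\sum_D\ell(D)\leq\sum_DA(D)=-4\chi(P)\leq4m.
\end{equation}

\begin{lemma}\label{positive:lemma}
We have $m>0$.
\end{lemma}
\begin{proof}
Otherwise all pieces have area zero. Call a piece \emph{special} if it is neither an edge bigon nor a vertex link. Special pieces are meridian discs in blocks of slope $2$.

Count the sides in $F_i$ with weight $0$ for horizontal and vertical sides, $-1$ for negative cuts, and $1$ for all the others. Edge bigons and vertex links contribute zero to both squares of their block, while a special piece contributes positively to both. So $B_i$ contains a special piece if and only if $B_{i+1}$ does. Some slope differs from $2$, hence there are no special pieces.

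As $P$ is connected, it consists only of edge bigons or only of vertex links. In the first case its boundary curves circle the ends of an edge and are null-homotopic in $T$. In the second case $P$ is a torus that is homotopic into $T$, so it is not $\pi_1$-injective in $M$. Both are contradictions.
\end{proof}

By \eqref{chain:eqn} we get $\omega(s)=4$. This proves part (1) of Proposition \ref{key:prop}, and parts (2) and (3) when the inequality is strict.

\subsection{The case of equality}\label{equality:subsection}
From now on $\alpha<1$ and \eqref{chain:eqn} is a chain of equalities. Thus $\ell(D)=A(D)$ for every piece, free curves have length zero, and each meridional curve represents $\pm s$. Moreover, the signed differences of marks along a meridional curve never take both signs. We refer to this as \emph{monotonicity}.

A side is \emph{extreme} if its mark is $0$ or $1$. The extreme sides are the vertical sides, the negative steep rays and, only when $\alpha=\h$, the positive diagonals and rays in a raised top square or a lowered bottom square.

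Let $D$ be a disc with four sides and at least one corner. Each corner joins an extreme bottom side to an extreme top side. So $\partial D$ changes row exactly at its corners and at its crossings with horizontal edges. It does so an even number of times, which leaves two cases.

\emph{No crossing with a vertical edge.} We call $D$ an \emph{upright}. Each of its sides spans a row, so it has no cuts and its displacement is $(p,4)$. This is not twice a meridian: that would require four diagonals in a block of slope $2$, where they are not extreme. Hence $r_i=p/2$ with $p$ odd.

\emph{Two crossings with vertical edges.} We call $D$ \emph{wide}. Its boundary consists of two runs, each within a row, and every corner is an end of both. A run that crosses a vertical edge therefore leaves a corner along a flat ray, which is extreme and hence positive.

If one run returned to the horizontal line from which it starts, so would the other, and the displacement would be zero. The two flat rays at a corner would then point the same way horizontally and have opposite signs. So both runs span their rows, and $r_i$ is an integer. A run that contains a cut also contains a positive flat ray, so the cut is positive. Finally, $D$ has no positive steep ray. Otherwise its displacement would be $(\h,1)+(\frac52,1)=(3,2)$, and its corner would have length $\beta$ by \eqref{choice:eqn}.

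Comparing with Table \ref{small:table}, we obtain three facts.
\begin{itemize}
\item[(i)] Negative cuts occur only in vertex links.
\item[(ii)] In a block of non-integer slope, a piece with a crossing is a vertex link or an upright.
\item[(iii)] A positive steep ray belongs to a thin triangle or to an upright.
\end{itemize}

\begin{lemma}\label{pieces:lemma}
Every piece is an edge bigon, a diagonal bigon, a flat triangle, or an upright without bars.
\end{lemma}
\begin{proof}
We first claim that no cut ends at a crossing $z$ of an upright. Two of the four sides at $z$ belong to the upright, and the other two to a piece of the same block. If one of them is a cut, that piece is a vertex link by (ii), and one of its sides at $z$ is a negative cut. The piece across this cut has a side of the upright as its other side at $z$. This contradicts (i).

The flat ray of a thin triangle is steep in an adjacent block, whose slope is not $2$ because $\sigma$ is reduced. By (iii) it belongs to an upright. But it is followed by a cut, so there are no thin triangles.

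A flat ray of a wide disc is extreme. In the adjacent block it is a positive steep ray with mark $\h$, so it does not belong to an upright. By (iii), there are no wide discs.

A bar of an upright is horizontal in the adjacent block. There it can only belong to a meridian disc without corners, where it is followed by a cut. So uprights have no bars.

The pieces with corners now have neither cuts nor bars, while the pieces without corners have no other sides. Since $P$ is connected and $m>0$, all pieces have corners. The lemma follows from Table \ref{small:table}.
\end{proof}

In particular, every ray is shared by an upright and a flat triangle.

\begin{proof}[Proof of Proposition \ref{key:prop}(2)]
Let $\alpha=\frac23$. The total length is positive, so there is an upright or a flat triangle, and hence an upright, say in $B_j$. Uprights have only vertical sides and negative rays. So all flat triangles lie in blocks of slope $-3$. Since $p$ is odd, our upright has two rays and two vertical sides, one of each in a top row.

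Its top ray belongs to a flat triangle in $B_{j+1}$. The diagonal of that triangle lies in $F_{j+1}$ and is negative, so it belongs to a flat triangle in $B_{j+2}$. Therefore $r_{j+2}=-3$.

Follow $\partial P$ through a corner of the upright, leaving it at the top vertical side, which is parallel to $a_{j+1}$. After some corners of edge bigons, we enter a corner of another kind at a side parallel to $a_{j+1}$. This must be a vertical side of an upright in $B_j$ or $B_{j+2}$. There are no uprights in $B_{j+2}$, so we enter an upright of $B_j$ from the top. The mark has increased by $1$ and now decreases by $1$, which contradicts monotonicity.
\end{proof}

\subsection{Eight components}\label{eight:subsection}
We now finish part (3), so $\alpha=\h$ and $n=8$. Flat triangles of slope $-3$ have $\ell<A$, hence all rays and diagonals are positive. We call them \emph{oblique} sides.

The rays of an upright come in pairs that meet at a crossing. Each pair, like each diagonal, contributes $1$ to the odd number $p$. So an upright has at most one crossing, and $p\in\{1,3\}$. If an upright of $B_j$ has an oblique top side, then $F_j$ is raised and $r_{j+1}\in\{2,3\}$. The same holds for bottom sides and $r_{j-1}$.

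Let $k_j$ be the number of crossings on $a_j$, let $n_j$ be the number of uprights in $B_j$, and let $c_j$ be the number of their corners. Each crossing on $a_j$ lies on two uprights of $B_j$ and on one flat triangle in each of $B_{j\pm1}$. Thus $n_j\geq2k_j$ and
$$c_j=4n_j-2k_j\geq6k_j.$$

Measure height on $T$ by a primitive of $2\omega$, so that the ends of $a_i$ have height $i$ modulo $8$. A corner of an upright in $B_j$ covers the interval $[j-1,j+1]$. The two triangles at a crossing on $a_j$ have two corners each, which cover $[j+1,j+2]$ and $[j-2,j-1]$ respectively. By monotonicity each unit interval is covered exactly $m$ times, so
\begin{equation}\label{count:eqn}
m=c_j+c_{j+1}+2k_{j-1}+2k_{j+2}\qquad\text{for all }j.
\end{equation}
In particular $2k_j\leq c_j/3\leq m/3$. So $c_j$ and $c_{j+1}$ cannot both vanish.

They cannot both be positive either. If they were, then $r_j,r_{j+1}\notin\Z$, so $k_j=k_{j+1}=0$, and the oblique sides of the uprights of $B_j$ would lie at the bottom. Hence $r_{j-1}\in\Z$ and $c_{j-1}=k_{j-1}=0$. Symmetrically $c_{j+2}=k_{j+2}=0$. Equation \eqref{count:eqn} at $j-1$ and $j+1$ would give $c_j,c_{j+1}\geq2m/3$, while at $j$ it would give $c_j+c_{j+1}=m$.

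After a rotation, the uprights therefore lie exactly in the odd blocks, with $r_j=p_j/2$ and $p_j\in\{1,3\}$. No two integer entries are adjacent, so an even block that contains an oblique side has slope $2$. Hence every diagonal is shared by an upright and a diagonal bigon.

For odd $j$, equation \eqref{count:eqn} reads $m=c_j+2k_{j+2}=c_j+2k_{j-2}$. So $k_1=k_5$ and $k_3=k_7$. With $\delta=k_1-k_3$ we find
$$n_1=n_5=\frac m4+\frac\delta2,\qquad n_3=n_7=\frac m4-\frac\delta2,\qquad|\delta|\leq\frac m6.$$

Put $S=p_1+p_5$ and $S'=p_3+p_7$. The uprights of $B_j$ have $p_jn_j-2k_j$ diagonals in all. The diagonal bigons match those of $B_1,B_5$ with those of $B_3,B_7$. Thus $Sn_1-4k_1=S'n_3-4k_3$, that is
$$(S-S')\,m=2\delta\,(8-S-S').$$
Here $S,S'\in\{2,4,6\}$. If they were different, the left side would have absolute value at least $2m$ and the right side at most $2m/3$. So $S=S'$.

Next we count quarter turns, using the cocycle with weight $-1$ on positive segments and $1$ on negative ones. Its value on $s$ is $v-u$. Place the ends of the oblique sides at the midpoints of their segments. In a rhombus, a primitive takes the value $0$ at all vertical sides, $-\h$ at oblique bottom sides and $\h$ at oblique top sides. The corners of edge bigons contribute nothing. A meridional curve, oriented upwards, traverses every other corner from bottom to top. This follows from monotonicity, also for a corner of a diagonal bigon, because it lies between two corners of uprights. So each end on $T$ of an oblique side contributes $\h+\h=1$. An upright of $B_j$ has $2p_j$ such ends, and therefore
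\begin{equation}\label{turn:eqn}
m(v-u)=2\sum_{j\text{ odd}}p_jn_j=2S(n_1+n_3)=Sm.
\end{equation}

We conclude that $v-u=S$, and there are three cases.
\begin{itemize}
\item $S=2$. The type is $(3,5)$ and all odd slopes are $\h$. If some $k_j$ is positive, so is $k_{j+4}$, and all even slopes are $2$. Otherwise the numbers $b_i$ of diagonal bigons in $B_i$ satisfy $b_{j-1}+b_{j+1}=m/4$ for odd $j$. Then $b_2=b_6$ and $b_4=b_8$ are not all zero, and two opposite even slopes are $2$.
\item $S=4$. The type is $(2,6)$, and up to rotation $(p_1,p_3,p_5,p_7)=(1,1,3,3)$. An upright with $p=3$ has oblique sides at both the top and the bottom, so $r_4=r_6=r_8=2$.
\item $S=6$. The type is $(1,7)$, all odd slopes are $\hhh$, and for the same reason all even slopes are $2$.
\end{itemize}
These are the strings \eqref{list:eqn}. Proposition \ref{key:prop} is proved. \qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{long:teo}]
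By Lemma \ref{reduce:lemma}(3) and Proposition \ref{key:prop}(3), flips and a rotation turn a reduced exceptional string of length at least $8$ into one of \eqref{list:eqn}. The second string of that list becomes a rotation of the first if we flip $r_6$. The third becomes the first if we flip $r_4$ and $r_8$. The first becomes $K(x,y)$ if we flip $r_6$. The converse is Proposition \ref{K:prop}.

To return from the three strings \eqref{list:eqn} to the type $(4,4)$, we must flip respectively one, two and three entries $2$ into $-2$. Up to symmetry the results are as follows.
\begin{itemize}
\item In the first string, position $2$ or $6$ gives the first row of Table \ref{M8:table}, and position $4$ or $8$ gives the second row.
\item In the second string, the pairs of positions $\{4,6\}$ and $\{6,8\}$ give the first row, $\{2,6\}$ and $\{4,8\}$ give the second, and $\{2,4\}$ and $\{2,8\}$ give the third.
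\item The third string gives $K(-2,-2)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple:cor}]
Part (1) follows from Proposition \ref{key:prop}(3), because the string is reduced and has no entry $2$. Part (2) follows from Proposition \ref{key:prop}(1), after mirroring if necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:teo}]
The listed strings are exceptional by Propositions \ref{elementary:prop} and \ref{K:prop}. Conversely, consider an equivalence class of exceptional strings that contains no elementary string and no string of type $(4,3)$. Blow-ups increase $u$ or $v$ at will, so
\begin{equation}\label{outside:eqn}
\text{no string in the class has $u\leq4$ and $v\leq3$.}
\end{equation}
Take a string of minimal length $n$ in the class. It is reduced by Lemma \ref{reduce:lemma}(2). If $n\geq8$, it is equivalent to some $K(x,y)$ by Theorem \ref{long:teo}. We show that $n\leq7$ is impossible.

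After mirroring we have $u\geq v$. Then $v\leq3$, and $u\geq5$ by \eqref{outside:eqn}. Remove the entries $-2$ by flips. Each flip lowers $u$ by one and preserves $n$, so by \eqref{outside:eqn} we still have $u\geq5$ at the end. Proposition \ref{key:prop}(2) then gives $2u+v\leq11$.

Among all strings in the class with $u\geq5$ and $2u+v\leq11$, of any length, choose one that minimises $(u,n)$ lexicographically. It does not contain $\infty$. Suppose that it contains $0$, $\pm1$, $-2$ or $-3$. Then Lemma \ref{reduce:lemma}(1), or one of the moves \eqref{flip:eqn}, \eqref{three:eqn}, \eqref{threeone:eqn}, decreases $(u,n)$. It lowers $u$ by at most one and does not increase $2u+v$. By minimality the new string has $u=4$, and hence $v\leq3$. This contradicts \eqref{outside:eqn}.

So Proposition \ref{key:prop}(1) applies, and all entries must be $2$. This string is elementary if $n=1$. Otherwise one flip and $n-2$ blow-downs turn it into the elementary string $(-n,0)$. This final contradiction completes the proof.
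\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem{AFW} M. Aschenbrenner, S. Friedl, H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem{Ba} K. L. Baker, \emph{Surgery descriptions and volumes of Berge knots I: Large volume Berge knots}, J. Knot Theory Ramifications \textbf{17} (2008), 1077--1097.

\bibitem{FH} W. Floyd, A. Hatcher, \emph{Incompressible surfaces in punctured-torus bundles}, Topology Appl. \textbf{13} (1982), 263--282.

\bibitem{FG} D. Futer, F. Gu\'eritaud, \emph{Angled decompositions of arborescent link complements}, arXiv:math/0610775.

\bibitem{FP} D. Futer, J. S. Purcell, \emph{Links with no exceptional surgeries}, arXiv:math/0412307.

\bibitem{KPR} J. Kaiser, J. S. Purcell, C. Rollins, \emph{Volumes of chain links}, arXiv:1107.2865.

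\bibitem{La} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), 243--282.

\bibitem{Ma} B. Martelli, \emph{Dehn surgery on the minimally twisted seven-chain link}, arXiv:1808.08430.

\bibitem{MP} B. Martelli, C. Petronio, \emph{Dehn filling of the ``magic'' 3-manifold}, arXiv:math/0204228.

\bibitem{MPR} B. Martelli, C. Petronio, F. Roukema, \emph{Exceptional Dehn surgery on the minimally twisted five-chain link}, arXiv:1109.0903.

\bibitem{NR} W. D. Neumann, A. W. Reid, \emph{Arithmetic of hyperbolic manifolds}, in Topology '90, de Gruyter, 1992, 273--310.

\bibitem{RS} B. Ruini, F. Spaggiari, \emph{On the structure of Takahashi manifolds}, Tsukuba J. Math. \textbf{22} (1998), 723--739.

\bibitem{Ve} A. Vesnin, \emph{On hyperbolic $\pi$-orbifolds with arbitrary many singular components}, Rend. Istit. Mat. Univ. Trieste \textbf{39} (2007), 375--386.

\end{thebibliography}

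\end{document}
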